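\documentclass[11pt, a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\BE}{\mathbb E}
\newcommand{\Sw}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\dx}{\,\mathrm d}
\newcommand{\iu}{\mathrm i}
\newcommand{\Xtr}{X_{\mathrm{tr}}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
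\allowdisplaybreaks

\title[The complete range of kinetic maximal regularity]{Kinetic maximal regularity for the (fractional) Kolmogorov equation: the complete range of exponents and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all integrability exponents and all temporal weights for which the Kolmogorov equation of order $\beta>0$ has kinetic maximal regularity in the anisotropic Sobolev scale. Over $L^p_w(L^q_vL^r_x)$, and for every smoothness index $s\in\R$, the property holds if and only if $1<p,q,r<\infty$ and the weight satisfies a one-sided Muckenhoupt condition. If the integrations in $x$ and $v$ are interchanged, a Besicovitch construction shows that $q=r$ is necessary as well. We identify the space of initial values for every admissible weight. As an application we obtain fractional differentiability along characteristics, which answers a question of Auscher and Niebel.
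\end{abstract}
\vspace{1em}

{\centering \textbf{AMS subject classification.} 35K65, 35B65, 35H10, 42B25 \par}
\vspace{1em}

\section{Introduction}

The Cauchy problem for the (fractional) Kolmogorov equation reads
\begin{equation}\label{eq:kol}
\begin{cases}
\partial_tu+v\cdot\nabla_xu+(-\Delta_v)^{\frac\beta2}u=f,\quad t\in(0,T),\\
u(0)=g,
\end{cases}
\end{equation}
where $u=u(t,x,v)$ with $x,v\in\R^n$, $0<T<\infty$ and $\beta>0$. For $\beta\le 2$ it is the basic linear model for the Landau and Boltzmann equations. The diffusion $A=(-\Delta_v)^{\beta/2}$ acts on the velocity alone, but the transport operator $Y=\partial_t+v\cdot\nabla_x$ converts $\beta$ derivatives in $v$ into $\beta/(\beta+1)$ derivatives in $x$, see Bouchut \cite{Bou}. Global $L^p$-estimates for $Au$ and $Yu$ were proved in \cite{BCLP} for $\beta=2$ and in \cite{CZ,HMP} for $\beta<2$.

There is no such estimate for $\partial_tu$ by itself. Niebel and Zacher \cite{NZ1} therefore replaced $\partial_t$ by $Y$ in the definition of maximal regularity and called the resulting property \emph{kinetic maximal regularity}. We formulate it for general exponents and weights. Let $p,q,r\in[1,\infty]$, and let $E$ be one of the spaces $L^q_vL^r_x$ and $L^r_xL^q_v$, where the norm written on the right is taken first. With $(k,\xi)$ dual to $(x,v)$ and $\jp\xi=(1+\abs\xi^2)^{1/2}$, put
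\[
\omega(k,\xi)=\jp\xi^\beta+\jp k^{\frac{\beta}{\beta+1}},\qquad \Lambda=\omega(D),\qquad X^s=X^s_\beta(E)=\{g\in\Sw'\colon\Lambda^sg\in E\}.
\]
A \emph{weight} is any measurable function $w\colon(0,T)\to(0,\infty)$. The norm of $L^p_w(X)$ is the $L^p(0,T)$-norm of $w(t)\norm{u(t)}_X$. Let $\D$ be the set of bounded measurable maps $(0,T)\to\Sw(\R^{2n})$. For $f\in\D$ let $\K f$ be the solution of \eqref{eq:kol} with $g=0$ given by Duhamel's formula \eqref{eq:sol}. The kinetic maximal regularity estimate is
\begin{equation}\label{eq:MR}
\norm{\K f}_{L^p_w(X^{s+1})}\le C\norm f_{L^p_w(X^s)}\qquad\text{for all }f\in\D,
\end{equation}
and the associated solution space is
\[
\BE=\{u\in L^p_w(X^{s+1})\colon Yu\in L^p_w(X^s)\}.
\]

The main theorem of \cite[Theorem 5.13]{NZ1} gives \eqref{eq:MR} and well-posedness in $\BE$ for $p=q=r=2$, $\beta\le2$, $s\ge-1/2$ and $w=t^{1-\mu}$ with $\mu\in(1/2,1]$. It has been extended in several directions.
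\begin{itemize}
\item In \cite{NZ2} the same authors treat $\beta\le2$, $p\in(1,\infty)$, $q=r\in(1,\infty)$ and $\mu\in(1/p,1]$, provided that $s\ge0$, or that $q=2$ and $s\ge-1/2$. They leave open the case of weak solutions, $s=-1/2$, for $q\ne2$.
\item Auscher, Imbert and Niebel \cite{AIN} develop the unweighted $L^2$-theory for all $\beta>0$. Auscher and Niebel \cite{AN} cover $\beta\le2$, $p=q=r\in(1,\infty)$, $w=1$ and all $s\in\R$.
\item For $\beta=2$, Dong and Yastrzhembskiy \cite{DY1,DY2} estimate strong and weak solutions in mixed norms with Muckenhoupt weights, the $x$-integral being taken first. See also Hirao \cite{Hir}.
\end{itemize}
All of these results give sufficient conditions. We give one that is necessary and sufficient. It involves the quantity
\[
[w]_p=\sup_{0\le a<b<c\le T}\frac1{c-a}\norm{w^{-1}}_{L^{p'}(a,b)}\norm w_{L^p(b,c)}.
\]
Its finiteness is Sawyer's one-sided condition $w^p\in A_p^-$ \cite{Saw}. To describe the initial values, let $K(t,g)=\inf\{\norm{g_0}_{X^s}+t\norm{g_1}_{X^{s+1}}\colon g=g_0+g_1\}$ and
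\[
\Xtr=\{g\in X^s\colon\norm g_{\Xtr}:=\norm{w(t)t^{-1}K(t,g)}_{L^p(0,T)}<\infty\}.
\]

\begin{theorem}\label{thm:main}
Let $\beta>0$, $s\in\R$, $p,q,r\in[1,\infty]$, and let $w$ be a weight.
\begin{enumerate}[(i)]
\item For $E=L^q_vL^r_x$, the estimate \eqref{eq:MR} holds if and only if
\begin{equation}\label{eq:cond}
1<p,q,r<\infty\qquad\text{and}\qquad[w]_p<\infty.
\end{equation}
\item For $E=L^r_xL^q_v$, it holds if and only if \eqref{eq:cond} is satisfied and $q=r$.
\item Whenever \eqref{eq:MR} holds, problem \eqref{eq:kol} has a solution $u\in\BE$ if and only if $f\in L^p_w(X^s)$ and $g\in\Xtr$. The solution is unique, and $\norm u_{\BE}\approx\norm f_{L^p_w(X^s)}+\norm g_{\Xtr}$.
\end{enumerate}
\end{theorem}

The power $t^{1-\mu}$ is admissible exactly for $\mu>1/p$. For $\mu<1+1/p$ the trace space is then the anisotropic Besov space $B^{s+\mu-1/p}$ defined in \eqref{eq:besov}, and for $\mu\le1$ solutions are continuous with values in it (Corollary \ref{cor:power}). This contains the theorem of \cite{NZ1}. It also settles the problem left open in \cite{NZ2} for all $p,q,\mu$, the case $p=q$, $\mu=1$ being due to \cite{AN}. To our knowledge the sufficiency in (i) is new also for $q\ne r$, $\beta\ne2$, and for non-local diffusions of order $\beta>2$ outside the Hilbert space setting, and the necessary conditions have not appeared before. Part (ii) has no analogue for the heat equation. It shows that the order of integration in \cite{DY1,DY2} cannot be reversed, even for constant coefficients. We do not treat the variable coefficients and velocity weights of \cite{DY1,DY2}, the more general L\'evy operators of \cite{CZ}, or the homogeneous spaces of \cite{AN}.

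Our second result concerns regularity along characteristics. Let $[\Gamma u](t,x,v)=u(t,x+tv,v)$ and $\abs Y^\theta=\Gamma^{-1}\abs{\partial_t}^\theta\Gamma$.

\begin{theorem}\label{thm:transfer}
Let $\beta>0$, $\theta\in(0,1)$, $p,q,r\in(1,\infty)$ and $E=L^q_vL^r_x$. Suppose that
\[
\jp{D_v}^{\beta\theta}u\in L^p(\R;E),\qquad Yu=f_1+f_2,\qquad f_1\in L^p(\R;X^{\theta-1}),\quad f_2\in L^1(\R;B^{\theta-1/p}).
\]
Then $u\in L^p(\R;X^\theta)$. If $f_2=0$ or $\theta<1/p$, then also $\abs Y^\theta u\in L^p(\R;E)$. If $\theta\ge1/p$, the last conclusion fails for some $u$ with $f_2\ne0$.
\end{theorem}

Auscher and Niebel ask in the introduction of \cite{AN} whether the elements of their space of weak solutions, which corresponds to $\beta=2$, $\theta=1/2$ and $p=q=r$, satisfy $\abs Y^{1/2}u\in L^p$. The answer is yes for every $p$ if there is no $L^1$-part $f_2$. In its presence the answer is yes exactly for $p<2$. A related estimate for strong solutions is in \cite{Hir}. For $p=2$, spaces defined by half a transport derivative are studied and compared with those of \cite{AIN} by Nystr\"om \cite{Nys}, and we claim no novelty in that case.

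The proofs in \cite{CZ,HMP,AN} combine an $L^2$-bound with Calder\'on--Zygmund theory on the Galilean group. We use neither, and instead dominate each Littlewood--Paley block of the solution pointwise by maximal functions. This is a familiar device for parabolic problems, see \cite{KU,GLV}, and maximal functions on the Galilean group were used for the transfer of regularity with $\beta=2$ in \cite{Nie}. The obstacle here is that the symbol of the semigroup is in general not smooth on dyadic annuli: the singularity of $\abs\xi^\beta$ is transported to all points with $\xi=\sigma k$, $0\le\sigma\le t$. We split off the very low frequencies of $A$, which carry this singularity, and sum their contribution as a geometric series of iterated maximal operators. As to the other ingredients, the systematic use of $\Gamma$ is taken from \cite{NZ1}, and one-sided weights were brought into maximal regularity by Chill and Kr\'ol \cite{CK}. The Besicovitch argument follows Fefferman's idea for the ball multiplier \cite{Fef}. Such sets were used for kinetic Strichartz estimates by Ovcharov \cite{Ovc}.

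Section \ref{sec:prelim} collects the tools. Sections \ref{sec:inhomo} and \ref{sec:homo} contain the estimates for $g=0$ and for $f=0$. In Section \ref{sec:max} we identify the trace space and prove well-posedness. Section \ref{sec:nec} shows that the conditions are necessary, and Section \ref{sec:transfer} proves Theorem \ref{thm:transfer}.

\section{Preliminaries}\label{sec:prelim}

Except in Section \ref{sec:nec}, we assume that $E=L^q_vL^r_x$ and that \eqref{eq:cond} holds. Constants may depend on $n,\beta,p,q,r,T,[w]_p$ and on the smoothness indices.

Let $[\Gamma(t)g](x,v)=g(x+tv,v)$, so that $\widehat{\Gamma(t)g}(k,\xi)=\hat g(k,\xi-tk)$. Since the $x$-norm is taken first, $\Gamma(t)$ is an isometry of $E$ and of $E(\ell^2)$. For $g\in\Sw$ and $f\in\D$, the method of characteristics gives the solution $U(\cdot)g+\K f$ of \eqref{eq:kol}, where
\begin{equation}\label{eq:sol}
\begin{gathered}
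U(h)=\Gamma(-h)e_h(D),\qquad e_h(k,\xi)=\exp\Big(-\int_0^h\abs{\xi-\sigma k}^\beta\dx\sigma\Big),\\
\K f(t)=\int_0^tU(h)f(t-h)\dx h.
\end{gathered}
\end{equation}
The Fourier transform of this solution in $(x,v)$ decays rapidly, uniformly in $t$. In particular $\Lambda^\sigma\K f$ is a continuous function for each $\sigma$, and \eqref{eq:MR} makes sense for all exponents.

Write $\zeta=(k,\xi)$. By Lizorkin's theorem \cite{Liz}, $m(D)$ is bounded on $E$ if $m$ is smooth off the coordinate hyperplanes and $\zeta^\alpha\partial^\alpha m$ is bounded for $\abs\alpha\le2n$. The norm of $m(D)$ is controlled by these bounds. It follows that $X^{\sigma+1}\hookrightarrow X^\sigma$ and that $A$ extends from the dense subspace $\Sw$ to a bounded operator $X^{\sigma+1}\to X^\sigma$. This is the meaning of $Au$ in \eqref{eq:kol}.

Let $d_\lambda\zeta=(\lambda^{1+1/\beta}k,\lambda^{1/\beta}\xi)$. Define $\rho(0)=0$ and $\rho(\zeta)>0$ by $\abs{d_{1/\rho(\zeta)}\zeta}=1$. Then $\rho$ is smooth off the origin, $\rho(d_\lambda\zeta)=\lambda\rho(\zeta)$, and $\rho\approx\abs k^{\beta/(\beta+1)}+\abs\xi^\beta$. Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Set
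\[
\phi_0=\chi(\rho),\qquad\phi_j=\chi(2^{-j}\rho)-\chi(2^{1-j}\rho)\quad(j\ge1),\qquad\Delta_j=\phi_j(D).
\]
We have $\omega\approx2^j$ on the support of $\phi_j$. Lizorkin's theorem and Khintchine's inequality give the Littlewood--Paley characterization
\begin{equation}\label{eq:LP}
\norm g_{X^\sigma}\approx\norm{(2^{j\sigma}\Delta_jg)_{j\ge0}}_{E(\ell^2)},\qquad g\in\Sw',
\end{equation}
compare \cite{JS}. The Besov space $B^\sigma$ is defined by the norm
\begin{equation}\label{eq:besov}
\norm g_{B^\sigma}=\norm{(2^{j\sigma}\norm{\Delta_jg}_E)_{j\ge0}}_{\ell^p}.
\end{equation}

\begin{lemma}\label{lem:freq}
\begin{enumerate}[(a)]
\item There are $c_0,c_1>0$ such that $\int_0^h\abs{\xi-\sigma k}^\beta\dx\sigma\ge c_0h\rho(k,\xi)-c_1$ for all $h\ge0$ and all $k,\xi$.
\item If $h\in\R$ and $\Delta_i\Gamma(h)\Delta_j\ne0$, then $2^{\abs{i-j}}\le C\big(1+(2^{\min(i,j)}\abs h)^\beta\big)$.
\end{enumerate}
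\end{lemma}

\begin{proof}
(a) The function $(\xi,\eta)\mapsto\int_0^1\abs{\xi-\sigma\eta}^\beta\dx\sigma$ is continuous, homogeneous of degree $\beta$ and positive off the origin. Taking $\eta=hk$, we see that the integral in (a) is at least $c(h\abs\xi^\beta+h^{\beta+1}\abs k^\beta)$, as in \cite[Lemma 2.1]{NZ1}. Now use $y^{\beta+1}\ge y-1$ with $y=h\abs k^{\beta/(\beta+1)}$.

(b) There are points $(k,\xi)$ and $(k,\xi')$ in the supports of $\phi_i$ and $\phi_j$ with $\abs{\xi-\xi'}=\abs{hk}$. If, say, $i\ge j$, then $\abs k^\beta\le C2^{j(\beta+1)}$, and therefore
\[
2^i\le C\omega(k,\xi)\le C\big(\omega(k,\xi')+\abs{hk}^\beta\big)\le C2^j\big(1+(2^j\abs h)^\beta\big).\qedhere
\]
\end{proof}

Let $M_x$ and $M_v$ be the Hardy--Littlewood maximal operators in $x$ and in $v$, and let $M=M_vM_x$. If $m$ is smooth and supported in $\{\rho\le4\}$, its kernel is at most $C\norm m_{C^{2n+2}}\jp x^{-n-1}\jp v^{-n-1}$. Hence
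\begin{equation}\label{eq:ptw}
\abs{(m\circ d_\lambda)(D)g}\le C\norm m_{C^{2n+2}}Mg\quad\text{for all }\lambda>0,\qquad\text{in particular}\quad\abs{\Delta_jg}\le CMg.
\end{equation}
For functions of $t$, extended by zero, let $M^-F(t)=\sup_{h>0}\frac1h\int_0^h\abs{F(t-\tau)}\dx\tau$. The maximal operator along backward characteristics is
\[
M_YF(t,x,v)=[\Gamma^{-1}M^-\Gamma F](t,x,v)=\sup_{h>0}\frac1h\int_0^h\abs{F(t-\tau,x-\tau v,v)}\dx\tau.
\]

\begin{lemma}\label{lem:max}
The operators $M_x$ and $M_v$ are bounded on $E(\ell^2)$. The operators $M^-$ and $M_Y$ are bounded on $L^p_w(E(\ell^2))$, and $M^-$ is bounded on the scalar space $L^p_w$.
\end{lemma}

\begin{proof}
The first assertion is the Fefferman--Stein inequality in mixed norms \cite{FS,Bag}. Since $\Gamma$ is an isometry of $L^p_w(E(\ell^2))$, it remains to treat $M^-$.

Consider first weights on $\R$, with the supremum in $[w]_p$ taken over all $a<b<c$. We use two known theorems, in which the constants depend on $w$ only through an upper bound for $[w]_p$. By Sawyer's theorem \cite{Saw}, $M^-$ is bounded on $L^p_w(\R)$ if $[w]_p<\infty$. By one-sided extrapolation (\cite{MOT}, \cite[Chapter 3]{CMP}), if a family of pairs of nonnegative functions satisfies $\norm{wF}_{p_0}\le C\norm{wG}_{p_0}$ for one $p_0\in(1,\infty)$ and all $w$ with $[w]_{p_0}<\infty$, then the same is true for every exponent in $(1,\infty)$. Sum Sawyer's inequality for $p_0=2$ over $j$ and extrapolate to $r$. Then integrate in $x$ and extrapolate to $q$. Finally integrate in $v$ and extrapolate to $p$. This proves the claim on $\R$.

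Now let $w$ be a weight on $(0,T)$ with $[w]_p<\infty$. Then
\begin{equation}\label{eq:locint}
w^{-1}\in L^{p'}(0,b)\quad\text{and}\quad w\in L^p(b,T)\qquad\text{for all }b\in(0,T).
\end{equation}
Let $t_0<t_1$ be Lebesgue points in $(0,T)$ of $w^p$ and of $w^{-p'}$, respectively. There is $L\ge1$ such that
\[
\norm w_{L^p(t_0,t)}\le L(t-t_0)^{1/p},\qquad\norm{w^{-1}}_{L^{p'}(t,t_1)}\le L(t_1-t)^{1/p'}\qquad(t_0\le t\le t_1).
\]
Let $\tilde w$ be equal to $L$ on $(-\infty,t_0]$, to $w$ on $(t_0,t_1)$ and to $1/L$ on $[t_1,\infty)$. If $b\notin(t_0,t_1)$, these bounds show that $\norm{\tilde w^{-1}}_{L^{p'}(a,b)}\norm{\tilde w}_{L^p(b,c)}\le c-a$. If $b\in(t_0,t_1)$, split the first factor at $t_0$ and the second at $t_1$. One of the four resulting terms is at most $[w]_p(c-a)$, and each of the others is at most $c-a$. Thus $[\tilde w]_p\le[w]_p+3$. Apply the result on $\R$ to $1_{(t_0,t_1)}F$, let $t_0\downarrow0$ and $t_1\uparrow T$, and use monotone convergence.
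\end{proof}

\section{Estimates for the nonhomogeneous equation with zero initial value}\label{sec:inhomo}

For $l\ge0$ let $\Sigma_l(h)$ be the set of $\mathbf h=(h_0,\dots,h_l)\in[0,h]^{l+1}$ with $h_0+\dots+h_l=h$. It carries the measure $\mathrm d\mathbf h=\mathrm dh_1\cdots\mathrm dh_l$ of total mass $h^l/l!$, a unit point mass if $l=0$. For an operator $P$ we write
\[
W_{\mathbf h}[P]=\Gamma(-h_l)P\,\Gamma(-h_{l-1})P\cdots P\,\Gamma(-h_0).
\]
Put $\gamma=c_0/16$ and $\lambda_j=\gamma2^j$. The following pointwise bound is the core of the argument. The essential point is that $\delta$ can be made small while $\gamma$ stays fixed.

\begin{lemma}\label{lem:key}
For every $\delta>0$ there are a constant $C_\delta$ and operators $P_j$, each a convolution in $v$ with a radially decreasing probability density, such that
\[
\abs{U(h)\Delta_jg}\le C_\delta e^{-2\lambda_jh}\sum_{l=0}^\infty(\delta\lambda_j)^l\int_{\Sigma_l(h)}W_{\mathbf h}[P_j]\,M\Delta_jg\dx\mathbf h
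\]
almost everywhere, for all $g\in\Sw$, $j\ge0$ and $h\in[0,T]$.
\end{lemma}

\begin{proof}
The dilation $\mathcal Rg(x,v)=g(2^{j(1+1/\beta)}x,2^{j/\beta}v)$ commutes with $M$ and satisfies $U(h)\mathcal R=\mathcal RU(2^jh)$ and $\Gamma(h)\mathcal R=\mathcal R\Gamma(2^jh)$. With $P_j=\mathcal RP\mathcal R^{-1}$ it therefore suffices to prove
\begin{equation}\label{eq:unit}
\abs{U(h)g}\le C_\delta e^{-2\gamma h}\sum_{l=0}^\infty(\delta\gamma)^l\int_{\Sigma_l(h)}W_{\mathbf h}[P]\,Mg\dx\mathbf h
\end{equation}
in two cases: when $\hat g$ is supported in $\{1/2\le\rho\le2\}$ and $h\ge0$, and when $\hat g$ is supported in $\{\rho\le2\}$ and $h\le T$.

For $\epsilon>0$ split $\abs\xi^\beta=a^\flat(\xi)+a^\sharp(\xi)$ with $a^\flat(\xi)=\abs\xi^\beta\chi(\abs\xi/\epsilon)$. Then $0\le a^\flat\le(2\epsilon)^\beta$, and $a^\sharp$ is smooth with derivatives of polynomial growth. Moreover
\[
a^\flat(\xi)=\sum_{i=0}^\infty(2^{-i}\epsilon)^\beta\psi(2^i\xi/\epsilon),\qquad\psi(\xi)=\abs\xi^\beta\big(\chi(\abs\xi)-\chi(2\abs\xi)\big)\in C_c^\infty(\R^n).
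\]
The kernel of $\psi(D_v)$ is at most $C\jp v^{-n-1}$. Summing its dilates, we find that $B=a^\flat(D_v)$ satisfies $\abs{Bg}\le C_1\epsilon^\beta P\abs g$, where $P$ is the convolution with a radially decreasing probability density and $C_1$ depends only on $n$ and $\beta$. Fix $\epsilon$ so small that $C_1\epsilon^\beta\le\delta\gamma$ and $(2\epsilon)^\beta\le\gamma$.

In the first case choose $\tilde\phi\in C_c^\infty(\{1/4<\rho<4\})$ equal to $1$ on $\{1/2\le\rho\le2\}$, and put
\[
m_h(k,\xi)=\tilde\phi(k,\xi)\exp\Big(-\int_0^ha^\sharp(\xi-\sigma k)\dx\sigma\Big).
\]
On the support of $\tilde\phi$ the integral is at least $(c_0/4-\gamma)h-c_1=3\gamma h-c_1$, by Lemma \ref{lem:freq}(a). Its derivatives in $(k,\xi)$ grow at most polynomially in $h$ there. Hence $\norm{m_h}_{C^{2n+2}}\le C_\delta e^{-2\gamma h}$. In the second case take $\tilde\phi\in C_c^\infty(\{\rho<4\})$ equal to $1$ on $\{\rho\le2\}$. The same bound then holds because $h\le T$. In both cases \eqref{eq:ptw} gives
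\begin{equation}\label{eq:sharp}
\abs{m_h(D)g}\le C_\delta e^{-2\gamma h}Mg.
\end{equation}

The remaining factor of $e_h$ is
\[
\exp\Big(-\int_0^ha^\flat(\xi-\sigma k)\dx\sigma\Big)=\sum_{l=0}^\infty(-1)^l\int_{0<\sigma_1<\dots<\sigma_l<h}\prod_{i=1}^la^\flat(\xi-\sigma_ik)\dx\sigma_1\cdots\mathrm d\sigma_l,
\]
with uniform convergence. The function $a^\flat(\xi-\sigma k)$ is the symbol of $\Gamma(\sigma)B\Gamma(-\sigma)$. Arrange these commuting operators with $\sigma_l$ on the left, and substitute $h_i=\sigma_{i+1}-\sigma_i$, where $\sigma_0=0$ and $\sigma_{l+1}=h$. By \eqref{eq:sol} we obtain, in $L^2$,
\[
U(h)g=\sum_{l=0}^\infty(-1)^l\int_{\Sigma_l(h)}W_{\mathbf h}[B]\,m_h(D)g\dx\mathbf h.
\]
The operators $\Gamma(\cdot)$ and $P$ are positive, and $\abs{B\,\cdot\,}\le\delta\gamma P\abs{\,\cdot\,}$. Thus \eqref{eq:unit} follows from \eqref{eq:sharp}.
\end{proof}

The transport moves frequencies from one dyadic block to another, but it needs time to do so. Let $J_{ij}=\{h\ge0\colon\Delta_i\Gamma(-h)\Delta_j\ne0\}$. By \eqref{eq:sol} and Lemma \ref{lem:freq}(b), for every $N\ge0$,
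\begin{equation}\label{eq:J}
\Delta_iU(h)\Delta_j=0\quad\text{if }h\notin J_{ij},\qquad2^{N\abs{i-j}}(1+2^jh)\le C_Ne^{\lambda_jh}\quad\text{if }h\in J_{ij}.
\end{equation}

\begin{prop}\label{prop:inhomo}
The estimate \eqref{eq:MR} holds for every $s\in\R$.
\end{prop}

\begin{proof}
Let $f\in\D$ and
\[
F_j(t)=2^{j(s+1)}\int_0^te^{\lambda_jh}\abs{U(h)\Delta_jf(t-h)}\dx h,\qquad R_jF(t)=\lambda_j\int_0^te^{-\lambda_jh}\Gamma(-h)F(t-h)\dx h.
\]
For $F\ge0$ we have $R_jF\le M_YF$ and $P_jF\le M_vF$. Insert Lemma \ref{lem:key} into $F_j$ and use $h_0,\dots,h_l$ as variables of integration. Since $e^{-\lambda_jh}=\prod_ie^{-\lambda_jh_i}$, Tonelli's theorem yields
\[
F_j\le\frac{C_\delta}\gamma\sum_{l=0}^\infty\delta^l(R_jP_j)^lR_jM(2^{js}\Delta_jf)\le\frac{C_\delta}\gamma\sum_{l=0}^\infty\delta^l(M_YM_v)^lM_YM(2^{js}\Delta_jf).
\]
Choose $\delta$ such that $\delta\norm{M_Y}\norm{M_v}\le1/2$, where the norms are those on $L^p_w(E(\ell^2))$ from Lemma \ref{lem:max}. With \eqref{eq:LP} we obtain
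\begin{equation}\label{eq:Fj}
\norm{(F_j)_j}_{L^p_w(E(\ell^2))}\le C\norm f_{L^p_w(X^s)}.
\end{equation}
Next, \eqref{eq:ptw} and \eqref{eq:J} with $N=\abs{s+1}+1$ give
\begin{align*}
2^{i(s+1)}\abs{\Delta_i\K f(t)}&\le C2^{i(s+1)}\sum_jM\Big(\int_{J_{ij}\cap(0,t)}\abs{U(h)\Delta_jf(t-h)}\dx h\Big)\\
&\le C\sum_j2^{-\abs{i-j}}MF_j(t).
\end{align*}
Take the $\ell^2$-norm in $i$. The claim follows from Young's inequality for sequences, Lemma \ref{lem:max}, \eqref{eq:Fj} and \eqref{eq:LP}.
\end{proof}

\section{Estimates for the homogeneous equation}\label{sec:homo}

\begin{prop}\label{prop:semigroup}
For every $\sigma\in\R$ there is $C$ such that
\[
\norm{U(h)g}_{X^\sigma}+h\norm{U(h)g}_{X^{\sigma+1}}\le C\norm g_{X^\sigma},\qquad g\in\Sw,\ h\in(0,T].
\]
\end{prop}

\begin{proof}
Let $G_j=2^{j\sigma}e^{\lambda_jh}\abs{U(h)\Delta_jg}$. Since $e^{-\lambda_jh}\lambda_j^l\le l!/h^l$, Lemma \ref{lem:key} gives
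\[
G_j\le C_\delta\sum_{l=0}^\infty\delta^l\,\frac{l!}{h^l}\int_{\Sigma_l(h)}W_{\mathbf h}[M_v]\,M(2^{j\sigma}\Delta_jg)\dx\mathbf h.
\]
The $l$-th term contains an average of operators that do not depend on $j$ and have norm at most $\norm{M_v}^l$ on $E(\ell^2)$. Choosing $\delta$ small, we obtain $\norm{(G_j)_j}_{E(\ell^2)}\le C\norm g_{X^\sigma}$. By \eqref{eq:ptw} and \eqref{eq:J} with $N=\abs\sigma+2$,
\[
(1+2^ih)2^{i\sigma}\abs{\Delta_iU(h)g}\le C\sum_j2^{-\abs{i-j}}MG_j.
\]
We conclude as in Proposition \ref{prop:inhomo}.
\end{proof}

By density, $U(h)$ extends consistently to all spaces $X^\sigma$, with the same bounds.

\begin{coro}\label{cor:homo}
For $g\in\Xtr$ we have $\norm{U(\cdot)g}_{L^p_w(X^{s+1})}\le C\norm g_{\Xtr}$.
\end{coro}

\begin{proof}
If $g=g_0+g_1$, then $\norm{U(t)g}_{X^{s+1}}\le Ct^{-1}\norm{g_0}_{X^s}+C\norm{g_1}_{X^{s+1}}$. Hence $\norm{U(t)g}_{X^{s+1}}\le Ct^{-1}K(t,g)$.
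\end{proof}

\section{Kinetic maximal $L^p_w(X^s_\beta)$-regularity}\label{sec:max}

We first give a meaning to $u(0)$, following \cite[Section 5]{NZ1}. Let $Z$ be the space of all sums $\sum_{\abs\alpha\le m}\partial^\alpha g_\alpha$ with $g_\alpha\in E$, with the quotient norm. For $m$ large, Lizorkin's theorem gives $X^{s-1}\hookrightarrow Z$. The operators $\Gamma(t)$ form a strongly continuous group on $Z$, because they commute with $\nabla_x$ and $\Gamma(t)\nabla_v=(\nabla_v-t\nabla_x)\Gamma(t)$. Let $u\in\BE$. By \eqref{eq:locint}, the functions $u$ and $Yu$ belong to $L^1((0,T');Z)$ for every $T'<T$. Since $\partial_t\Gamma u=\Gamma Yu$ in the sense of distributions, $\Gamma u\in W^{1,1}((0,T');Z)$. Thus $u\in C([0,T);Z)$, and $u\mapsto u(0)$ is continuous from the Banach space $\BE$ to $Z$.

\begin{prop}\label{prop:trace}
Every $u\in\BE$ satisfies $u(0)\in\Xtr$ and $\norm{u(0)}_{\Xtr}\le C\norm u_\BE$.
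\end{prop}

\begin{proof}
The operator $\Gamma(\tau)$ is in general unbounded on $X^\sigma$, so we cut off the frequencies above $1/\tau$. Let $Q_\tau=\chi(\tau\omega)(D)$ and $Q_\tau'=\partial_\tau Q_\tau=\Lambda\,\chi'(\tau\omega)(D)$. We claim that, for every $\sigma$ and uniformly in $\tau\in(0,T]$,
\begin{equation}\label{eq:Q}
\norm{Q_\tau\Gamma(\tau)}_{X^\sigma\to X^\sigma}+\norm{Q_\tau'\Gamma(\tau)}_{X^{\sigma+1}\to X^\sigma}\le C.
\end{equation}
The symbols $\chi(\tau\omega)$ and $\chi'(\tau\omega)$ satisfy Lizorkin's condition uniformly in $\tau$ and vanish where $\tau\omega\ge2$. It therefore suffices to bound $\Pi_\tau\Gamma(\tau)$ on each $X^\sigma$, where $\Pi_\tau=\sum_{2^i\tau\le C_1}\Delta_i$ for a suitable fixed $C_1$. By Lemma \ref{lem:freq}(b) and \eqref{eq:ptw} there is $C_2$ such that
\[
\abs{\Delta_i\Pi_\tau\Gamma(\tau)g}\le C\sum_{\abs{j-i}\le C_2}M\Gamma(\tau)\Delta_jg.
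\]
Since $\Gamma(\tau)$ is an isometry of $E(\ell^2)$, the claim follows from \eqref{eq:LP} and Lemma \ref{lem:max}.

For $\varphi\in\Sw$ the map $\tau\mapsto Q_\tau\varphi$ belongs to $C^1([0,T];\Sw)$, and $Q_0\varphi=\varphi$. The product rule, applied after testing with $\varphi$, gives
\[
u(0)=Q_t\Gamma(t)u(t)-\int_0^t\big(Q_\tau\Gamma(\tau)Yu(\tau)+Q_\tau'\Gamma(\tau)u(\tau)\big)\dx\tau.
\]
By \eqref{eq:Q}, for almost every $t$ the first term lies in $X^{s+1}$, the second lies in $X^s$, and
\[
t^{-1}K(t,u(0))\le C\norm{u(t)}_{X^{s+1}}+CM^-\big(\norm{Yu}_{X^s}+\norm u_{X^{s+1}}\big)(t).
\]
It remains to take the $L^p_w$-norm and to use Lemma \ref{lem:max}.
\end{proof}

\begin{prop}\label{prop:unique}
If $u\in\BE$, $Yu+Au=0$ and $u(0)=0$, then $u=0$.
\end{prop}

\begin{proof}
The function $z_j=\Delta_j\Gamma u$ belongs to $W^{1,1}((0,T');E)$ for all $T'<T$, and $z_j(0)=0$. The operator $\Gamma(-t)\Delta_j\Gamma(t)$ is a Fourier multiplier with symbol in $C_c^\infty$, so it commutes with $A$. Hence $z_j'=-\Gamma(t)A\Gamma(-t)z_j$. The Fourier transform of $\Gamma(-t)z_j(t)$ is supported in a compact set independent of $t\in(0,T)$, which gives $\norm{z_j'(t)}_E\le C_j\norm{z_j(t)}_E$. By Gronwall's lemma $z_j=0$ for every $j$.
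\end{proof}

We can now prove the positive half of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:iso}
Let $\beta>0$, $s\in\R$, $E=L^q_vL^r_x$, and assume \eqref{eq:cond}. Then $u\mapsto(Yu+Au,u(0))$ is an isomorphism from $\BE$ onto $L^p_w(X^s)\times\Xtr$.
\end{theorem}

\begin{proof}
The map is bounded by Proposition \ref{prop:trace} and injective by Proposition \ref{prop:unique}. If $f\in\D\cap L^p_w(X^s)$, Proposition \ref{prop:inhomo} and the equation show that $\norm{\K f}_\BE\le C\norm f_{L^p_w(X^s)}$, and $\K f(0)=0$. Such $f$ are dense in $L^p_w(X^s)$, so we can solve \eqref{eq:kol} boundedly when $g=0$.

Let $g\in\Xtr$, and let $g_m\in\Sw$ converge to $g$ in $X^s$. By Proposition \ref{prop:semigroup}, $U(t)g_m\to U(t)g$ in $X^s$ and $AU(t)g_m\to AU(t)g$ in $X^{s-1}$, uniformly in $t$. Hence $u=U(\cdot)g$ satisfies $Yu=-Au$ and $u(0)=g$. Corollary \ref{cor:homo} gives $\norm u_\BE\le C\norm g_{\Xtr}$.
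\end{proof}

\begin{coro}\label{cor:power}
Let $p,q,r\in(1,\infty)$ and $w(t)=t^{1-\mu}$ with $\mu\in\R$. Then $[w]_p<\infty$ if and only if $\mu>1/p$. We have $\Xtr=B^{s+\mu-1/p}$ for $1/p<\mu<1+1/p$, and $\Xtr=\{0\}$ for $\mu\ge1+1/p$. If $1/p<\mu\le1$, then $\BE\hookrightarrow C([0,T];B^{s+\mu-1/p})$.
\end{coro}

\begin{proof}
The condition $\mu>1/p$ is necessary by \eqref{eq:locint}. If $1/p<\mu\le1$, then $w^p$ is a Muckenhoupt $A_p$ weight. If $\mu\ge1$, then $w$ is nonincreasing and $[w]_p\le1$.

For $1/p<\mu<1+1/p$, the space $\Xtr$ is the real interpolation space $(X^s,X^{s+1})_{\mu-1/p,p}$. By \eqref{eq:LP},
\[
c\sup_j2^{j\sigma}\norm{\Delta_jg}_E\le\norm g_{X^\sigma}\le C\sum_j2^{j\sigma}\norm{\Delta_jg}_E.
\]
Real interpolation of weighted sequence spaces \cite[Theorem 5.6.1]{BL} therefore identifies $\Xtr$ with $B^{s+\mu-1/p}$. For $\mu\ge1+1/p$ we have $w\notin L^p(0,T)$, while $t^{-1}K(t,g)$ is positive and nonincreasing if $g\ne0$. Hence $\Xtr=\{0\}$.

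Let $1/p<\mu\le1$ and $u\in\BE$. Extend $Yu+Au$ by zero and solve \eqref{eq:kol} on $(0,2T)$ with initial value $u(0)$. By uniqueness this extends $u$. As $w$ is nondecreasing, left translations in time are contractive and strongly continuous on $L^p_w$, and they commute with $Y$. So $t_0\mapsto u(t_0+\cdot)|_{(0,T)}$ is continuous from $[0,T]$ to $\BE$, with norm at most $C\norm u_\BE$. Now apply Proposition \ref{prop:trace}.
\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

In this section $p,q,r\in[1,\infty]$, $w$ is any weight, and $E$ is either of the two mixed spaces. We assume \eqref{eq:MR}. Since $\Lambda^s$ maps $\D$ onto itself, this means that $G=\Lambda^{s+1}\K\Lambda^{-s}$ satisfies
\[
\norm{Gf}_{L^p_w(E)}\le C_0\norm f_{L^p_w(E)},\qquad f\in\D.
\]
We shall repeatedly use Fatou's lemma, which is valid for all these mixed norms.

The first step is to test with functions that vary slowly in $x$ and live near large velocities. Put $\Lambda_0=\omega(0,D_v)=1+\jp{D_v}^\beta$ and, for $b\in\R^n$,
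\[
G_bf(t,x,v)=\int_0^t\big[\Lambda_0e^{-hA}f(t-h)\big](x-hb,v)\dx h.
\]

\begin{lemma}\label{lem:limit}
\begin{enumerate}[(a)]
\item $\norm{G_0f}_{L^p_w(E)}\le C_0\norm f_{L^p_w(E)}$ for all $f\in\D$.
\item Let $E=L^r_xL^q_v$. If $b_1,\dots,b_N\in\R^n$ are distinct and $f_1,\dots,f_N\in\D$ vanish for $\abs v\ge1$, then
\[
\norm{(G_{b_l}f_l)_l}_{L^p_w(L^r_x\ell^qL^q_v)}\le C_0\norm{(f_l)_l}_{L^p_w(L^r_x\ell^qL^q_v)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $R\ge1$ let $I_{R,b}f(t,x,v)=f(t,x/R,v-Rb)$. This operator multiplies the norm of $L^p_w(E)$ by $R^{n/r}$. By \eqref{eq:sol}, the Fourier transform of $I_{R,b}^{-1}GI_{R,b}f(t)$ is
\[
\int_0^te^{-\iu hb\cdot k}\frac{\omega(k/R,\xi)^{s+1}}{\omega(k/R,\xi+hk/R)^s}\exp\Big(-\int_0^h\abs{\xi+\sigma k/R}^\beta\dx\sigma\Big)\hat f(t-h,k,\xi+hk/R)\dx h.
\]
As $R\to\infty$, it converges in $L^1(\R^{2n})$ to the Fourier transform of $G_bf(t)$, by dominated convergence. Hence $I_{R,b}^{-1}GI_{R,b}f(t)\to G_bf(t)$ uniformly on $\R^{2n}$, and the limit vanishes at infinity. Taking $b=0$ gives (a).

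For (b) let $f^R=\sum_lI_{R,b_l}f_l$. For large $R$ the summands have disjoint supports in $v$, so that $R^{-n/r}\norm{f^R}_{L^p_w(E)}$ equals the norm of $(f_l)_l$. For each $l$ we have, pointwise,
\[
Gf^R(t,Rx,v+Rb_l)=\sum_{l'}\big[I_{R,b_{l'}}^{-1}GI_{R,b_{l'}}f_{l'}\big](t,x,v+R(b_l-b_{l'}))\longrightarrow G_{b_l}f_l(t,x,v).
\]
Restrict $Gf^R$ to the balls $\abs{v-Rb_l}<L$, which are disjoint for large $R$. Let $R\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{prop}\label{prop:kakeya}
If $E=L^r_xL^q_v$, then $q=r$.
\end{prop}

\begin{proof}
Fix a set $F\subset(0,T/4)$ of positive measure on which $w$ is bounded, and a nonzero $\varphi\in C_c^\infty(\{\abs v<1\})$. Given distinct $b_l\in\R^n$ and $\psi_l\in C_c^\infty(\R^n)$, apply Lemma \ref{lem:limit}(b) to $f_l=1_F(t)\psi_l(x-tb_l)\varphi(v)$. For $t>T/4$ we have
\[
G_{b_l}f_l(t,x,v)=\psi_l(x-tb_l)\Phi(t,v),\qquad\Phi(t)=\int_F\Lambda_0e^{-(t-\tau)A}\varphi\dx\tau.
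\]
Here $\Phi(t)\ne0$, because the multiplier applied to $\varphi$ has a positive symbol. With $\Psi(t,x)=\norm{(\psi_l(x-tb_l))_l}_{\ell^q}$ it follows that the infimum of $\norm{\Psi(t)}_{L^r}$ over $[3T/4,T]$ is at most a constant times its supremum over $[0,T/4]$. After rescaling the $b_l$ this reads
\begin{equation}\label{eq:tubes}
\inf_{t\in[3,4]}\norm{\Psi(t)}_{L^r}\le C\sup_{t\in[0,1]}\norm{\Psi(t)}_{L^r},
\end{equation}
where $C$ does not depend on the finite family $(b_l,\psi_l)$.

We test \eqref{eq:tubes} with an explicit Perron tree of the kind used in \cite{Kei}. For $m\in\N$ and $\alpha\in\{0,1\}^{2m}$ put
\[
y_\alpha(t)=\sum_{i=1}^{2m}\alpha_i2^{-i}(t-i/m).
\]
These $4^m$ affine functions have distinct slopes. Fix a nonzero $\psi\in C_c^\infty((-\frac12,\frac12)^n)$, and define $b_\alpha$ and $\psi_\alpha$ by $b_\alpha=(y_\alpha',0,\dots,0)$ and
\[
\psi_\alpha(x-tb_\alpha)=\psi\big(4^m(x_1-y_\alpha(t)),x_2,\dots,x_n\big).
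\]
Then $\norm{\Psi(t)}_{L^q}=\norm\psi_{L^q}$ for all $t$.

Let $t\in[3,4]$. The numbers $t-i/m$ decrease with $i$ and are at least $1$. If $i$ is the first index at which $\alpha$ and $\alpha'$ differ, then
\[
\abs{y_\alpha(t)-y_{\alpha'}(t)}\ge(t-i/m)\Big(2^{-i}-\sum_{i<l\le2m}2^{-l}\Big)\ge4^{-m}.
\]
So the supports are disjoint, and $\norm{\Psi(t)}_{L^r}=\norm\psi_{L^r}$.

Let $t\in[0,1]$, and choose $i_0\in\{1,\dots,m\}$ with $\abs{t-i_0/m}\le1/m$. The terms of $y_\alpha(t)$ with $i\le i_0$ sum to one of at most $2^{i_0}$ values. The remaining terms contribute at most $\sum_{i>i_0}2^{-i}(1+i-i_0)/m=3\cdot2^{-i_0}/m$ in absolute value. Hence $\Psi(t)$ is supported in a set of measure at most
\[
2^{i_0}\big(6\cdot2^{-i_0}/m+4^{-m}\big)\le7/m.
\]

If $r<q$, H\"older's inequality gives $\norm{\Psi(t)}_{L^r}\le(7/m)^{1/r-1/q}\norm\psi_{L^q}$ on $[0,1]$. This contradicts \eqref{eq:tubes} for large $m$. If $r>q$, it gives $\norm{\Psi(t)}_{L^r}\ge(m/7)^{1/q-1/r}\norm\psi_{L^q}$ on $[0,1]$. Then the family obtained by the reflection $t\mapsto4-t$ contradicts \eqref{eq:tubes}.
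\end{proof}

From now on we may assume that $E=L^q_vL^r_x$. We only use Lemma \ref{lem:limit}(a), a statement about the fractional heat equation in which $x$ is a parameter.

\begin{prop}\label{prop:weight}
We have $[w]_p\le eC_0$.
\end{prop}

\begin{proof}
Let $0\le a<b<c\le T$, and choose $\xi_0$ with $\abs{\xi_0}^\beta=1/(c-a)$. Let $\eta\ge0$ be bounded and supported in $(a,b)$, and let $\psi,\varphi\in\Sw(\R^n)$ be nonzero. For $f_\epsilon=\eta(t)\psi(x)e^{\iu\xi_0\cdot v}\varphi(\epsilon v)$, dominated convergence on the Fourier side gives
\[
e^{-\iu\xi_0\cdot v/\epsilon}\,G_0f_\epsilon(t,x,v/\epsilon)\longrightarrow\psi(x)\varphi(v)\,\omega(0,\xi_0)\int_0^te^{-(t-\tau)\abs{\xi_0}^\beta}\eta(\tau)\dx\tau\qquad(\epsilon\to0).
\]
For $t\in(b,c)$ the factor after $\psi(x)\varphi(v)$ is at least $e^{-1}(c-a)^{-1}\int\eta$. Lemma \ref{lem:limit}(a) therefore implies
\[
\norm w_{L^p(b,c)}\int\eta\le eC_0(c-a)\norm{w\eta}_{L^p}.
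\]
The supremum of $\int\eta$ over all such $\eta$ with $\norm{w\eta}_{L^p}\le1$ is $\norm{w^{-1}}_{L^{p'}(a,b)}$.
\end{proof}

The exclusion of the endpoints rests on classical ideas. The translation argument in Step 2 below goes back to Herz and Rivi\`ere \cite{HR}, and Step 3 is an instance of the phenomenon found by Baillon \cite{Bai}.

\begin{prop}\label{prop:endpoints}
We have $1<p,q,r<\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: removal of the weight.} For bounded measurable $f\colon\R\to\Sw$ with compact support let $Hf(t)=\int_0^\infty Ae^{-hA}f(t-h)\dx h$. Choose $c>0$ such that $F=\{c\le w\le2c\}$ has positive measure, and a point of density $t_0\in(0,T)$ of $F$. Along a sequence $\nu\to\infty$ we have $1_F(t_0+\tau/\nu)\to1$ for almost every $\tau\in\R$. Put $f_\nu(t,x,v)=1_F(t)f(\nu(t-t_0),x,\nu^{1/\beta}v)$. For fixed $t$ and large $\nu$, the function $G_0f_\nu(t_0+t/\nu,x,\nu^{-1/\beta}v)$ has the Fourier transform
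\[
\int_{-\infty}^t\nu^{-1}\omega(0,\nu^{1/\beta}\xi)\,e^{-(t-\tau)\abs\xi^\beta}1_F(t_0+\tau/\nu)\hat f(\tau,k,\xi)\dx\tau.
\]
So it converges pointwise to $Hf(t,x,v)$. Restricting the time variable to $F$ in Lemma \ref{lem:limit}(a), we obtain
\begin{equation}\label{eq:H}
\norm{Hf}_{L^p(\R;E)}\le2C_0\norm f_{L^p(\R;E)}.
\end{equation}
In particular $H$, acting on functions of $z=(t,v)$, is bounded in the norm of $L^p_tL^q_v$.

\emph{Step 2: $q,r\in(1,\infty)$.} For $\kappa\in\{q,r\}$ and finitely many $f_l\in C_c^\infty(\R^{1+n})$ we have
\begin{equation}\label{eq:Hvec}
\norm{(Hf_l)_l}_{L^p_tL^q_v\ell^\kappa}\le2C_0\norm{(f_l)_l}_{L^p_tL^q_v\ell^\kappa}.
\end{equation}
For $\kappa=r$, apply \eqref{eq:H} to $\sum_l\psi_l(x)f_l(t,v)$, where the $\psi_l$ are disjointly supported translates of one test function. For $\kappa=q$, apply the scalar bound to $\sum_lf_l(t,v-Rb_l)$ with distinct $b_l$, and let $R\to\infty$ as in Lemma \ref{lem:limit}.

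Let $f\in C_c^\infty(\R^{1+n})$ be supported in $\Omega_L=[-L,L]^{1+n}$. Take $f_l=f(\cdot-z_l)$, where $z_l$ runs through $\epsilon\Z^{1+n}\cap\Omega_L$. Multiply \eqref{eq:Hvec} by $\epsilon^{(1+n)/\kappa}$ and let $\epsilon\to0$. Since $f$ and $Hf$ are continuous and $H$ commutes with translations, the $\ell^\kappa$-norms converge to $L^\kappa$-norms over $z-\Omega_L$. This yields
\[
\norm{Hf}_{L^\kappa(\Omega_{L/2})}\norm{1_{\Omega_{L/2}}}_{L^p_tL^q_v}\le2C_0\norm f_{L^\kappa}\norm{1_{\Omega_{2L}}}_{L^p_tL^q_v}.
\]
Letting $L\to\infty$, we see that $\norm{Hf}_{L^\kappa}\le C\norm f_{L^\kappa}$ for all test functions. If $\kappa\in\{1,\infty\}$, then $H$ is the convolution with a finite measure. This is impossible, because its symbol $\abs\xi^\beta/(\iu\tau+\abs\xi^\beta)$ has no continuous extension to the origin.

\emph{Step 3: $p\in(1,\infty)$.} The adjoint of $H$ is its conjugate by time reflection. Hence a bound in $L^1_tL^q_v$ implies one in $L^\infty_tL^{q'}_v$, and it suffices to exclude $p=\infty$. Take $\varphi\in\Sw(\R^n)$ with $\norm\varphi_2=1$ and $\hat\varphi$ supported in the unit ball. Put $g_j=e^{\iu4^jv_1}\varphi$, $\tau_j=4^{-j\beta}$, and
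\[
f(t)=\sum_{j=1}^N1_{(-\tau_j,-\tau_{j+1})}(t)\,g_j,\qquad g=\sum_{j=1}^Ng_j.
\]
Then $Hf(0)=\sum_j(e^{-\tau_{j+1}A}-e^{-\tau_jA})g_j$. The $\hat g_j$ have disjoint supports, and on the $j$-th one $e^{-\tau_{j+1}\abs\xi^\beta}-e^{-\tau_j\abs\xi^\beta}\ge c_\beta>0$. As $t\mapsto\langle Hf(t),g\rangle$ is continuous, the bound in $L^\infty_tL^q_v$ gives
\[
c_\beta N\le\langle Hf(0),g\rangle\le2C_0\norm\varphi_q\norm g_{q'}.
\]
But $\norm g_2=\sqrt N$ and $\norm g_1+\norm g_\infty\le CN$. Since $1<q'<\infty$, H\"older's inequality gives $\norm g_{q'}=o(N)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two mixed spaces coincide when $q=r$. The conditions in (i) and (ii) are therefore sufficient by Proposition \ref{prop:inhomo}. They are necessary by Propositions \ref{prop:kakeya}, \ref{prop:weight} and \ref{prop:endpoints}. Part (iii) is then Theorem \ref{thm:iso}.
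\end{proof}

\section{Transfer of regularity and derivatives along characteristics}\label{sec:transfer}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
\emph{Step 1: $u\in L^p(\R;X^\theta)$.} Suppose first that $f_2=0$. The symbol $\omega^{\theta-1}\abs\xi^\beta\jp\xi^{-\beta\theta}$ satisfies Lizorkin's condition, so $f=Yu+Au$ belongs to $L^p(\R;X^{\theta-1})$. Let $\eta\in C_c^\infty(0,3)$ be equal to $1$ on $[1,2]$, and let $\eta_l=\eta(\cdot-l)$ for $l\in\Z$. On $(l,l+3)$, the function $\eta_lu$ belongs to the space $\BE$ with $s=-1$ and $w=1$. It solves the Kolmogorov equation with initial value zero and right-hand side $\eta_lf+\eta_l'u$. By existence for $s=\theta-1$ and uniqueness for $s=-1$ in Theorem \ref{thm:iso},
\[
\norm u_{L^p((l+1,l+2);X^\theta)}\le C\norm f_{L^p((l,l+3);X^{\theta-1})}+C\norm u_{L^p((l,l+3);E)}.
\]
Summing the $p$-th powers over $l$ gives the claim.

For general $f_2$, let $\tilde\eta\in C_c^\infty(-1,1)$ with $\tilde\eta(0)=1$. For $g\in B^{\theta-1/p}$ put $u_g(t)=1_{(0,1)}(t)\tilde\eta(t)U(t)g$. By Theorem \ref{thm:iso} and Corollary \ref{cor:power},
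\[
\norm{u_g}_{L^p(\R;X^\theta)}+\norm{Yu_g-\delta_0\otimes g}_{L^p(\R;X^{\theta-1})}\le C\norm g_{B^{\theta-1/p}}.
\]
By Minkowski's inequality, $\tilde u=\int_\R u_{f_2(\tau)}(\cdot-\tau)\dx\tau$ lies in $L^p(\R;X^\theta)$, and $Y\tilde u-f_2$ lies in $L^p(\R;X^{\theta-1})$. Now apply the first case to $u-\tilde u$.

\emph{Step 2: the fractional derivative.} Let $V_hF(t)=\Gamma(-h)F(t-h)$, and let
\[
\widetilde M_YF=\sup_{h\ne0}\frac1h\int_0^hV_\tau\abs F\dx\tau
\]
be the two-sided version of $M_Y$. It is bounded on $L^p(\R;E(\ell^2))$, by the proof of Lemma \ref{lem:max} with $w=1$ and by time reflection. Put $u_j=\Delta_ju$. Then $Yu_j=y_j+\Delta_jf_2$ with $y_j=\Delta_jf_1+[Y,\Delta_j]u$. The commutator is the Fourier multiplier with symbol $-k\cdot\nabla_\xi\phi_j$. For $j\ge1$ this is $2^j$ times a dilate of one function in $C_c^\infty$. So \eqref{eq:ptw} gives $\abs{[Y,\Delta_j]u}\le C2^j\sum_{\abs{i-j}\le1}Mu_i$ for all $j$. By Step 1 and \eqref{eq:LP}, the functions
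\[
F_j=2^{j\theta}\abs{u_j}+2^{j(\theta-1)}\abs{y_j}
\]
form an element of $L^p(\R;E(\ell^2))$. The same is true of
\[
N_j=\int_{\abs\tau\le2^{-j}}\abs\tau^{-\theta}V_\tau\abs{\Delta_jf_2}\dx\tau.
\]
This is trivial if $f_2=0$. If $\theta<1/p$, Minkowski's inequality and Young's inequality for sequences give
\[
\Big\|\sum_jN_j\Big\|_{L^p(\R;E)}\le C\int_\R\Big\|\Big(2^{m(\theta-1/p)}\sum_{j\le m}\norm{\Delta_jf_2(t)}_E\Big)_{m\ge0}\Big\|_{\ell^p}\dx t\le C\norm{f_2}_{L^1(\R;B^{\theta-1/p})}.
\]

The difference formula for $\abs{\partial_t}^\theta$, conjugated by $\Gamma$, reads
\[
\abs Y^\theta u_j=c_\theta\int_\R(u_j-V_hu_j)\abs h^{-1-\theta}\dx h.
\]
For $\abs h\le2^{-j}$ we use $u_j-V_hu_j=\int_0^hV_\tau Yu_j\dx\tau$. For $\abs h>2^{-j}$ we use $\abs{u_j}\le\widetilde M_Yu_j$ and
\begin{equation}\label{eq:tail}
\int_{\abs h\ge h_*}\abs{V_hu_j}\abs h^{-1-\theta}\dx h\le Ch_*^{-\theta}\widetilde M_Yu_j,\qquad h_*>0.
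\end{equation}
This shows that the integral converges absolutely and that $\abs{\abs Y^\theta u_j}\le C(\widetilde M_YF_j+N_j)$. If $\abs{i-j}$ is large, then $\Delta_iu_j=0$, and by Lemma \ref{lem:freq}(b) we have $\Delta_iV_hu_j=0$ unless $\abs h\ge c2^{-j}2^{\abs{i-j}/\beta}$. Together with \eqref{eq:ptw} and \eqref{eq:tail} this gives, for all $i$ and $j$,
\[
\abs{\Delta_i\abs Y^\theta u_j}\le C2^{-\theta\abs{i-j}/\beta}M\big(\widetilde M_YF_j+N_j\big).
\]
By \eqref{eq:LP} and Lemma \ref{lem:max}, for $J\le J'$,
\[
\Big\|\sum_{j=J}^{J'}\abs Y^\theta u_j\Big\|_{L^p(\R;E)}\le C\norm{(F_j+N_j)_{j\ge J}}_{L^p(\R;E(\ell^2))},
\]
and the right-hand side tends to zero as $J\to\infty$. Since $\sum_ju_j=u$ in $L^p(\R;E)$ and $\abs Y^\theta$ is closed, we conclude that $\abs Y^\theta u\in L^p(\R;E)$.

\emph{Step 3: sharpness.} If $\theta\ge1/p$, the indicator function of an interval does not belong to the Bessel potential space $H^{\theta,p}(\R)$. It is a limit in $L^p$ of a bounded sequence in $W^{1,1}(\R)$ with fixed compact support. By the closed graph theorem and weak compactness, there is therefore a compactly supported $\eta\in W^{1,1}(\R)\setminus H^{\theta,p}(\R)$. For a nonzero $g\in\Sw$, the function $u(t)=\eta(t)\Gamma(-t)g$ satisfies the hypotheses with $f_1=0$ and $f_2(t)=\eta'(t)\Gamma(-t)g$. However, $\Gamma\abs Y^\theta u=(\abs{\partial_t}^\theta\eta)\,g$ is not in $L^p(\R;E)$.
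\end{proof}

\begin{remark}
Since $\beta>0$ is arbitrary, Theorem \ref{thm:transfer} yields a statement of Bouchut's type \cite{Bou} for all real orders. Let $a,b>0$, and suppose that $\jp{D_v}^au$ and $\jp{D_v}^{-b}Yu$ belong to $L^p(\R;L^q_vL^r_x)$. Taking $\beta=a+b$ and $\theta=a/(a+b)$, we find that $\jp{D_x}^{a/(1+a+b)}u$ and $\abs Y^{a/(a+b)}u$ belong to the same space.
\end{remark}

\end{document}
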